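\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheoremstyle{restate}{}{}{\itshape}{}{\bfseries}{~(restated).}{.5em}{\thmnote{#3}}
\theoremstyle{restate}
\newtheorem*{restate}{}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\rank}{\mathtt{rank}}
\newcommand{\select}{\mathtt{select}}
\newcommand{\Pat}{P\u{a}tra\c{s}cu}

\title{Optimal Succinct Rank via Residues and Carries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A succinct rank data structure represents an array of $n$ bits in $n+r$ bits and returns any prefix sum on request.
Yu~\cite{Yu19} obtained the optimal tradeoff for query time $O(t)$: redundancy $r=\lceil n/w^{\Omega(t)}\rceil$ in the cell-probe model with word-size $w$, and $r=n/(\log n)^{\Omega(t)}+n^{1-c}$ on a word RAM.
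We give a short elementary proof of both bounds.
It needs no polynomial approximation, no tensor decomposition and no spillover representation.

We store prefix sums modulo a power of two, and observe that the missing carries can almost always be read off from a few leading bits.
Whenever this fails, enough space is freed to record the failure.
The same data structure supports select queries within the same bounds, which answers a question from~\cite{Yu19}.
\end{abstract}

\section{Introduction}

In the rank problem, a bit array $A[0..n-1]$ must be stored so that $\rank(u)=A[0]+\cdots+A[u-1]$ can be computed quickly for every $u$.
At least $n$ bits are necessary, and the space used beyond that is called the \emph{redundancy}.

Constant query time with redundancy $o(n)$ goes back to Jacobson~\cite{Jac89} and to Clark and Munro~\cite{CM96}.
\Pat~\cite{Pat08} achieved query time $O(t)$ with redundancy $n/(\frac{\log n}{t})^{t}+\tilde O(n^{3/4})$.
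\Pat{} and Viola~\cite{PV10} showed that $t$ probes to $w$-bit cells force redundancy $n/w^{O(t)}$.
These bounds separate as $t$ approaches $\log n/\log\log n$, and Yu~\cite{Yu19} proved that the lower bound is the right one.

\begin{theorem}[\cite{Yu19}]\label{thm_cell}
For every $t\geq 1$ and word-size $w=\Omega(\log n)$, there is a cell-probe data structure that stores any $n$-bit array in $n+\lceil n/w^{t}\rceil$ bits and answers every rank query with $O(t)$ probes.
\end{theorem}

\begin{theorem}[\cite{Yu19}]\label{thm_ram}
There is a constant $c>0$ such that, for all large $n$ and every $t\geq 1$, a word RAM with word-size $\Theta(\log n)$ can store any $n$-bit array in $n+n/(\log n)^{\Omega(t)}+n^{1-c}$ bits and answer every rank query in $O(t)$ time.
\end{theorem}

Yu's proof, the only one we know of, approximates the joint distribution of several prefix sums by a mixture of few product distributions.
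To do so, it approximates binomial coefficients piecewise by polynomials, bounds the coefficients of these polynomials through Bernoulli numbers, and rewrites them as sums of nonnegative products.
The mixture is then turned into a spillover representation with the change-of-base technique of~\cite{DPT10}.
This takes one encoding for short subarrays and three more for long ones.

In this paper we prove both theorems from scratch, without any of these steps.
All we use about the binomial distribution is that it is unimodal, a bound on its largest probability, and standard tail bounds.
One encoding serves all internal nodes of our tree, and it preserves length exactly, so there is no redundancy to track from level to level.
The data structure is deterministic, all bounds are worst-case, and $n$ is arbitrary.

The construction also handles $\select(u)$, which returns the position of the $u$-th one.
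Yu asked whether his bounds extend to this query; Liang and Zhou~\cite{LZ25} also note that his data structure does not support it.

\begin{theorem}\label{thm_select}
Theorems~\ref{thm_cell} and~\ref{thm_ram} remain true when both rank and select queries must be answered.
\end{theorem}

\paragraph{Relation to earlier techniques.}
From~\cite{Pat08,Yu19} we keep the outer framework, a tree in which every node hands its parent a short code that reveals its sum, and the use of lookup tables on the RAM.
Moving adaptively read data to the front of an encoding appears, for whole words, in~\cite[Lemma~3]{Yu19}.
Our residues are the positions of a random walk on a cycle at well-separated times, like the milestones of Viola, Weinstein and Yu~\cite{VWY20}.
Revealing leading bits until an outcome is fixed is the idea behind Knuth--Yao sampling~\cite{KY76} and the dyadic decomposition of Li and El~Gamal~\cite{LE17}.
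Splitting a uniform component off a distribution is a classical device in probability~\cite{Num78,GW17}.
Both~\cite{Yu19} and~\cite{LZ25} let rare inputs pay for a wasteful representation, and the latter keeps rare corrections to prefix sums in a predecessor structure.
Finally, in-place initializable arrays~\cite{KG17,HK17} hide their bookkeeping in vacant cells at the cost of one bit, as we do.

\subsection{Organization of the paper}
Section~\ref{sec_prelim} fixes notation and Section~\ref{sec_overview} explains the ideas.
The three theorems are proved in Section~\ref{sec_upper}, and Section~\ref{sec_concl} contains closing remarks.

\section{Preliminaries and Notation}\label{sec_prelim}

\subsection{Notation}
We write $[M]=\{0,\ldots,M-1\}$ and identify $[2^j]$ with the $j$-bit strings, most significant bit first.
Logarithms are binary unless a base is shown.
Two distributions are \emph{$\epsilon$-close} if their total variation distance is at most $\epsilon$.
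The number of ones among $l$ fair bits has distribution $\Bin(l)$.
For $S\sim\Bin(l)$, no value has probability above $1/\sqrt l$, and Hoeffding's inequality states that $\Pr[|S-l/2|\geq\lambda]\leq 2e^{-2\lambda^2/l}$ for $\lambda\geq0$.

\subsection{The cell-probe model}
Memory consists of $w$-bit cells, and a query is charged only for the cells it reads.
Any function that does not depend on the input array may be built into the query algorithm.
By treating a constant number of cells as one, we may assume that $n<2^w$ and that $w$ exceeds any given constant.
Throughout, $B=\lfloor\sqrt w\rfloor$.

\subsection{Predecessor search}
The following fact is standard; it follows, for example, from fusion trees~\cite{FW93}.
Appendix~\ref{app_pred} has a direct proof.

\begin{lemma}\label{lem_pred}
Let $U\leq 2^w$. Any $K\geq1$ distinct keys from $[U]$, each with an $O(w)$-bit record, can be stored in $O(Kw)$ bits so that, given $u$, the record of the largest key at most $u$ (if any) is found with $O(1+\log_w U)$ probes.
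\end{lemma}

\section{An Overview}\label{sec_overview}

The main task is to use $n+1$ bits and $O(1+\log_w n)$ probes.
We build a tree of degree $B$ over the array.
A node receives an $O(w)$-bit code from each child, and it must store these codes without waste so that each prefix sum $T_i$ of the children's sums is available in constant time.

\paragraph{Residues.}
The sum of $l$ random bits is very nearly distributed as $V(x)+y$, where $x$ and $y$ are independent and uniform, $V$ is monotone, and $y$ ranges over $[L]$ for a power of two $L$ somewhat below $\sqrt l$.
We use the pair $(x,y)$ as the code of a child.
Overwriting each $y_i$ by the residue $r_i=T_i\bmod L$ is a bijection, so it costs no space.

\paragraph{Carries.}
To recover $T_i$ we still need the carries $\lfloor T_j/L\rfloor-\lfloor T_{j-1}/L\rfloor$ for all $j\leq i$.
The $j$-th carry equals $\lceil (r_{j-1}+V(x_j)-r_j)/L\rceil$, so the first $d$ bits of $r_{j-1}$, $x_j$ and $r_j$ determine it except with probability $O(w)2^{-d}$.
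It follows that $O(w)$ adaptively chosen bits determine \emph{all} carries, except with probability $2^{-\Omega(w)}$.
Moving these bits to the front is another bijection.

\paragraph{Exceptions.}
If a node fails, then the bits at its front come from a set of density $2^{-\Omega(w)}$, and writing their index in this set saves $\Omega(w)$ bits.
We let such a node pass a \emph{wrong} sum to its parent, which carries on as usual.
The saved bits hold one global table of corrections, and a query looks into this table once.

\section{Succinct Rank Data Structure}\label{sec_upper}

Let $b=Cw$ and $W=13b$, where $C$ is an absolute integer constant chosen below.
A \emph{code} is a string of $W$ bits.
Our first lemma says how a code represents the sum of a subarray of length $l$.

\begin{lemma}\label{lem_sum}
For every $1\leq l\leq n$ there are a power of two $L\leq l$ and a nondecreasing function $V:[2^W/L]\to\mathbb Z$ with $\max V-\min V\leq 1024\,bL$ such that the following holds.
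Define a function on codes by
\[
	\SUM_l(xL+y)=V(x)+y\qquad\text{for }x\in[2^W/L],\ y\in[L].
\]
Then $\SUM_l$ takes values in $\{0,\ldots,l\}$, and its value on a uniformly random code is $2^{-3b}$-close to $\Bin(l)$.
For $l=W$, the distribution is exactly $\Bin(W)$.
\end{lemma}

The second lemma is the encoding of one tree node.
Its last child may differ in length from the others.

\begin{lemma}\label{lem_combine}
Let $2\leq m\leq B$, $l,l'\geq1$ and $l^*=(m-1)l+l'\leq n$.
For a tuple of codes $(k_1,\ldots,k_m)$, put
\[
	T_i=\sum_{j=1}^{i}\SUM_l(k_j)\quad(0\leq i<m),\qquad T_m=T_{m-1}+\SUM_{l'}(k_m).
\]
Every tuple can be labeled \emph{good} or \emph{bad}, and encoded by one code $k$ and $(m-1)W$ bits of memory, so that:
\begin{enumerate}[(a)]
	\item given $k$ and the label, any $k_i$ or $T_i$ can be decoded with $O(1)$ probes;
	\item if the tuple is good, then $\SUM_{l^*}(k)=T_m$;
	\item if the tuple is bad, then the decoder ignores the first $b$ bits of the memory.
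\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem_combine} in Section~\ref{sec_combine} and Lemma~\ref{lem_sum} in Section~\ref{sec_binom}.
First we derive the main theorem from them.

\begin{restate}[Theorem~\ref{thm_cell}]
For every $t\geq 1$ and word-size $w=\Omega(\log n)$, there is a cell-probe data structure that stores any $n$-bit array in $n+\lceil n/w^{t}\rceil$ bits and answers every rank query with $O(t)$ probes.
\end{restate}

\begin{proof}
It is enough to prove the following.

\begin{claim}\label{cl_one}
Any array of $n<2^w$ bits can be stored in $n+1$ bits so that rank queries take $O(1+\log_w n)$ probes.
\end{claim}

Indeed, let $n'=w^{\lceil t\rceil+2}$.
If $n\leq n'$, apply the claim directly.
Otherwise, cut the array into at most $2n/n'$ blocks of length $n'$, the last possibly shorter.
Store each block by the claim, next to a $w$-bit count of the ones that precede it.
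A query takes $O(t)$ probes, and the redundancy is at most $(w+1)\cdot 2n/n'\leq n/w^t$.
We now prove the claim.

\paragraph{The tree.}
Cut the array into $N=\lfloor n/W\rfloor$ \emph{leaves} of $W$ bits, numbered from $0$, and a \emph{tail} of fewer than $W$ bits.
The tail is stored as it is, so we may assume $N\geq1$.
Build a tree over the leaves from the top down: a node with $N'\geq2$ leaves, where $B^j<N'\leq B^{j+1}$, gets $\lceil N'/B^j\rceil$ children, and all but possibly the last of them have $B^j$ leaves.
Degrees lie between $2$ and $B$, and the depth is at most $\lceil\log_B N\rceil\leq w$.

Going from the bottom up, we give each node $v$ a code $k_v$.
If $v$ covers $l_v$ bits, we call $s_v=\SUM_{l_v}(k_v)$ its \emph{nominal sum}.
By the last sentence of Lemma~\ref{lem_sum}, there is a fixed bijection from leaf contents to codes under which the nominal sum of a leaf is its true sum.
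At an internal node $v$, we apply Lemma~\ref{lem_combine} to the codes of the children, take the resulting code as $k_v$, and store the memory bits.
We call $v$ good or bad according to the label.
Finally, we store the code of the root.
Every step preserves length, so we have used exactly $n$ bits, in a layout that does not depend on $A$.

\paragraph{The corrections.}
For an internal node $v$, let $e_v$ be the total nominal sum of its children minus $s_v$.
By~(b), $e_v=0$ when $v$ is good.
By telescoping, the true sum of any node is its nominal sum plus the sum of $e_v$ over the internal nodes $v$ of its subtree.

For a leaf $p$, consider the left siblings of the nodes on the path from the root to $p$, and let $P(p)$ be their total nominal sum.
Their subtrees consist of exactly the nodes that lie entirely to the left of $p$.
Hence
\begin{equation}\label{eqn_rank}
	\rank(pW)=P(p)+e(p),\qquad\text{where}\quad e(p)=\sum_{\text{bad $v$ entirely left of $p$}}e_v .
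\end{equation}
Both $\rank(pW)$ and $P(p)$ lie between $0$ and $n$, so $|e(p)|\leq n$.

Suppose that a query knows $e(p)$ and which ancestors of $p$ are bad.
By~(a), it can walk from the root to $p$ with $O(1)$ probes per level, decoding $k_i$ and $T_{i-1}$ whenever it enters an $i$-th child.
The values $T_{i-1}$ add up to $P(p)$, and the last code reveals the contents of $p$.
This gives $\rank(u)$ for all $pW\leq u\leq(p+1)W$.
For $u>NW$, the query computes $\rank(NW)$ and reads the tail.

\paragraph{The exception table.}
Let $\beta$ be the number of bad nodes.
Our one extra bit tells whether $\beta=0$, in which case the query needs nothing more.
Otherwise, cut the sequence of leaves at both ends of every bad node.
This produces at most $2\beta+1$ \emph{runs}, and all leaves $p$ in a run have the same $e(p)$ and the same bad ancestors.
The \emph{record} of a run consists of its endpoints, the value $e(p)$, and a $w$-bit mask marking the depths of these ancestors.

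The \emph{exception table} stores the records by Lemma~\ref{lem_pred}, keyed by the first leaf of each run.
One search, with $O(1+\log_w n)$ probes, gives the query what it needs.
The table has $O(\beta w)$ bits, with a constant that does not depend on $C$.
We choose $C$ so that it has at most $(C-2)\beta w$ bits.

\paragraph{Storing the table for free.}
Call the first $b$ memory bits of an internal node its \emph{slot}, and number the slots $1,2,\ldots$ in a fixed order.
By~(c), the $\beta$ slots of the bad nodes are vacant.
So there are as many occupied slots among the first $\beta$ as there are vacant slots after them, and we move the contents of the former into the latter.
Each of the first $\beta$ slots now receives three items: the number $\beta$, in $w$ bits; the number of the slot to which its contents were moved (if they were), in $w$ bits; and the next $(C-2)w$ bits of the table.

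A query reads $\beta$ from slot $1$.
It can then fetch any word of the table, or the original contents of any occupied slot, with $O(1)$ probes.
This proves the claim and the theorem.
\end{proof}

\subsection{Combining the codes}\label{sec_combine}

\begin{proof}[Proof of Lemma~\ref{lem_combine}]
Probabilities in this proof refer to a uniformly random tuple of codes.
They serve only to count tuples, and assume nothing about the input array.

\paragraph{Passing to residues.}
Take $L$ and $V$ from Lemma~\ref{lem_sum} for length $l$.
Let $r_0=0$, and for $1\leq i<m$ write
\[
	k_i=x_iL+y_i\quad(y_i\in[L]),\qquad r_i=T_i\bmod L,\qquad c_i=\lfloor T_i/L\rfloor-\lfloor T_{i-1}/L\rfloor .
\]
We call $c_i$ the $i$-th \emph{carry}.
Since $T_i-T_{i-1}=V(x_i)+y_i$, we have
\begin{equation}\label{eqn_carry}
	r_{i-1}+V(x_i)-r_i=c_iL-y_i .
\end{equation}
As $y_i\in[L]$, the triple $(r_{i-1},x_i,r_i)$ determines both $c_i$ and $y_i$.
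Therefore the map from $(k_1,\ldots,k_m)$ to the $mW$-bit string
\[
	z=(x_1,r_1,x_2,r_2,\ldots,x_{m-1},r_{m-1},k_m)
\]
is a bijection, and each $k_i$ is determined by at most $2W$ consecutive bits of $z$.
Moreover,
\begin{equation}\label{eqn_prefix}
	T_i=(c_1+\cdots+c_i)L+r_i\qquad(0\leq i<m).
\end{equation}
By~\eqref{eqn_carry} and the bound on the range of $V$, each carry lies in a fixed set of $O(b)$ integers.
So all carries together can be written in $O(B\log b)\leq b$ bits.

\paragraph{The header.}
Consider the following adaptive \emph{scan} of $z$.
It first inspects all bits of $k_m$ and $r_{m-1}$.
Then, for $i=1,\ldots,m-1$, it runs rounds $d=1,2,\ldots$ until the bits inspected so far determine $c_i$.
Round $d$ inspects the $d$-th bit of each of $r_{i-1}$, $x_i$ and $r_i$, skipping bits that do not exist or have been inspected before.
We make the scan inspect exactly $2W$ bits: it is stopped when it reaches that number, and if it ends earlier, it continues with the leftmost uninspected bits.

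The \emph{header} $h$ lists the inspected bits in order of inspection.
The \emph{body} lists the other $(m-2)W$ bits in their original order.
From $h$ alone one can replay the scan and learn which positions were inspected.
Thus $z\mapsto(h,\text{body})$ is a bijection, and $h$ is uniformly distributed.
Also, given $h$, any $2W$ consecutive bits of $z$ can be recovered with $O(1)$ probes to the body, because the uninspected ones among them are consecutive there, at a known offset.

Call $h$ \emph{complete} if it determines all the carries.
Since $h$ contains $r_{m-1}$ and $k_m$, a complete header also determines $T_m$.

\begin{claim}\label{cl_complete}
The header is complete with probability at least $1-2^{-3b}$.
\end{claim}

We prove the claim after finishing the construction.

\paragraph{The encoding.}
Let $f(h)=T_m$ if $h$ is complete, and $f(h)=\bot$ otherwise.
For a $2W$-bit string $H$, let $g(H)$ be the value of $\SUM_{l^*}$ on the first $W$ bits of $H$.
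The $m$ summands of $T_m$ are independent, so by Lemma~\ref{lem_sum} and Claim~\ref{cl_complete}, $f(h)$ is $(m+1)2^{-3b}$-close to $\Bin(l^*)$.
For uniform $H$, the value $g(H)$ is $2^{-3b}$-close to $\Bin(l^*)$.

For each integer $s$, fix a largest matching between the sets $f^{-1}(s)$ and $g^{-1}(s)$.
The fraction of unmatched headers is the total variation distance between $f(h)$ and $g(H)$, which is at most $(B+2)2^{-3b}\leq 2^{-2b}$.
Label a tuple good if its header is matched, and bad otherwise.

The encoding is a $2W$-bit string $H$ followed by the body.
Its first $W$ bits form the code $k$, and the rest is the memory.
\begin{itemize}
	\item For a good tuple, $H$ is the string matched to $h$. This gives~(b).
	\item For a bad tuple, we write into $H$ the index of $h$ among the unmatched headers ($2W-2b$ bits) and the carries ($b$ bits), leaving out the $b$ positions that follow $k$. This gives~(c).
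\end{itemize}
In both cases, $H$ and the label reveal $h$ and all carries.
Any $k_i$ or $T_i$ then follows from~\eqref{eqn_carry} and~\eqref{eqn_prefix} with $O(1)$ probes to the body, which gives~(a).
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl_complete}]
For $d\geq0$, let $I_d(x)$ be the interval of all $x'\in[2^W/L]$ that share their first $d$ bits with $x$; it is $\{x\}$ if $x$ has at most $d$ bits.
Put
\[
	\Delta_d(x)=\max_{I_d(x)}V-\min_{I_d(x)}V+2\lfloor L2^{-d}\rfloor .
\]
If we change $z$ but keep the first $d$ bits of each of $r_{i-1}$, $x_i$ and $r_i$, then the left side of~\eqref{eqn_carry} moves by at most $\Delta_d(x_i)$.
So these bits determine $c_i$ whenever
\begin{equation}\label{eqn_safe}
	\Delta_d(x_i)\leq y_i<L-\Delta_d(x_i).
\end{equation}
Let $d_i$ be the least $d\geq0$ that satisfies~\eqref{eqn_safe}.
The scan needs at most $d_i$ rounds for $c_i$, and $d_i\leq W$ because $\Delta_W=0$.
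Since $d_i$ depends only on $k_i$, the variables $d_1,\ldots,d_{m-1}$ are independent.

The intervals $I_d(x)$ are either singletons or split the domain of $V$ into $2^d$ equal parts.
As $V$ is monotone, its increases over these parts add up to at most $1024\,bL$.
Hence $\E[\Delta_d(x_i)]\leq(1024\,b+2)L2^{-d}$.
Given $x_i$, at most $2\Delta_d(x_i)$ of the $L$ equally likely values of $y_i$ violate~\eqref{eqn_safe}.
Thus $\Pr[d_i>d]\leq O(b)\,2^{-d}$, and
\[
	\E[2^{d_i}]\leq\sum_{d=0}^{W}2^d\Pr[d_i\geq d]=O(b^2).
\]
By independence and Markov's inequality,
\[
	\Pr[d_1+\cdots+d_{m-1}>4b]\leq 2^{O(B\log b)}\cdot2^{-4b}\leq 2^{-3b}.
\]
Outside this event, the scan finds all carries within $W+\log L+3\cdot4b\leq W+13b=2W$ inspected bits.
\end{proof}

\subsection{Approximating the binomial distribution}\label{sec_binom}

\begin{proof}[Proof of Lemma~\ref{lem_sum}]
We first choose $L$ and an integer random variable $Z$ such that $Z+Y$ is close to $\Bin(l)$, where $Y$ is uniform on $[L]$ and independent of $Z$.
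If $l<1024\,b$, take $L=1$ and $Z\sim\Bin(l)$.
Otherwise, let $L$ be the power of two with
\[
	1024\,bL^2\leq l<4096\,bL^2 .
\]

Consider $\Bin(16L^2)$.
By unimodality, its $L$ most likely values form an interval $a+[L]$, and together they have probability at most $L/\sqrt{16L^2}=1/4$.
By Chebyshev's inequality, the fewer than $8L$ values at distance less than $4L$ from the mean have total probability at least $3/4$.
So some value outside $a+[L]$ has probability at least $1/(16L)$, and then so does every value inside.
We can therefore sample $\Bin(16L^2)$ by tossing a coin with heads probability $1/16$, and drawing uniformly from $a+[L]$ on heads and from a suitable other distribution on tails.

Generate $S\sim\Bin(l)$ as the sum of $64b$ independent samples of this kind and $l-1024\,bL^2$ further fair bits.
For the first sample whose coin shows heads, if there is one, use the value $a+Y$.
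Make all other random choices independently of $Y$.
Set
\[
	Z=\begin{cases}S-Y&\text{if some coin shows heads and }|S-Y-l/2|\leq100\,bL,\\ \lfloor l/2\rfloor&\text{otherwise.}\end{cases}
\]
Then $Z$ is a function of those other choices, so it is independent of $Y$.
By Hoeffding's inequality,
\[
	\Pr[Z+Y\neq S]\leq(15/16)^{64b}+\Pr\bigl[|S-l/2|\geq99\,bL\bigr]\leq3e^{-4b}.
\]
Also, $|Z-l/2|\leq100\,bL$ and $l/2\geq512\,bL$, so we always have
\begin{equation}\label{eqn_gap}
	L\leq Z+Y\leq l .
\end{equation}

In both cases, $Z$ takes at most $l+1\leq2^w$ values, within an interval of length $1024\,bL$.
Let $M=2^W/L$, and define $V(x)=\min\{j:\Pr[Z\leq j]>x/M\}$ for $x\in[M]$.
This function is nondecreasing and takes only values that $Z$ takes.
The number of $x$ with $V(x)=j$ differs from $M\Pr[Z=j]$ by less than $1$.
So for uniform $x$, the distance between $V(x)+Y$ and $\Bin(l)$ is at most $2^w/M+3e^{-4b}\leq2^{2w-W}+3e^{-4b}\leq2^{-3b}$.
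Finally, $l=W$ falls under the first case, and then every $M\Pr[Z=j]=\binom Wj$ is an integer, so there is no error.
\end{proof}

\subsection{Using standard word operations}\label{sec_ram}

As in~\cite{Pat08,Yu19}, we pass to the RAM by tabulating the query algorithm for short blocks.

\begin{proof}[Proof of Theorem~\ref{thm_ram}]
Let $w'=\lceil\delta\log n\rceil$ for a small constant $\delta>0$, and let $n'=\min\{(w')^{\lceil t\rceil+2},2^{w'-1}\}$.
Cut the array into blocks of length $n'$.
Store each block by Claim~\ref{cl_one} with word-size $w'$, next to an $O(\log n)$-bit count of the ones that precede it.
A query inside a block makes $O(t)$ probes.

Between probes, the query algorithm keeps a state of only $O(w')$ bits: its argument, a few counters and addresses, one record, and the constantly many words that belong to the node it is visiting.
The next state, including the next address within the block, is a function of the current state and the $w'$ bits just read.
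A table of this function has $2^{O(w')}$ bits, which is at most $\sqrt n$ if $\delta$ is small enough.
We store one table for all full blocks and one for the last block.
Each probe is then simulated in constant time, and the redundancy is
\[
	O\Bigl(\frac{n\log n}{n'}+\sqrt n\Bigr)\leq\frac{n}{(\log n)^{\Omega(t)}}+n^{1-c}
\]
for a constant $c>0$.
\end{proof}

\subsection{Supporting select}\label{sec_select}

\begin{proof}[Proof of Theorem~\ref{thm_select}]
We first extend Claim~\ref{cl_one}.
Add to the exception table a second copy of the records, now keyed by the number of ones before each run; among runs with equal keys, keep the last.
This changes only the constant $C$.
If $u>\rank(NW)$, the $u$-th one is found in the tail.
Otherwise it lies in some leaf $p$, and a search for $u-1$ returns the record of the run that contains $p$.
(If $\beta=0$, all leaves form one run, with no bad ancestors and $e(p)=0$.)

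We walk down to $p$.
At an ancestor of $p$, let $P$ be the sum of the values $T_{i-1}$ collected above it, and let $p_i$ be the first leaf of its $i$-th child.
We need the last $i$ with $p_i\leq p$.
If $p_i$ is outside the run, the endpoints of the run decide whether $p_i\leq p$.
If $p_i$ is inside, then $e(p_i)=e(p)$, and by~\eqref{eqn_rank},
\[
	p_i\leq p\iff\rank(p_iW)<u\iff T_{i-1}<u-P-e(p).
\]
So it suffices to compare $T_0,\ldots,T_{m-1}$ with a single threshold.
The decoder of Lemma~\ref{lem_combine} obtains all carries, and hence all quotients $\lfloor T_i/L\rfloor$ for $i<m$, with $O(1)$ probes.
If $L=1$, these are the $T_i$ themselves.
If $L>1$, the quotients are distinct by~\eqref{eqn_gap}, so at most one $T_i$ has the same quotient as the threshold, and only that one must be decoded.
Each level thus costs $O(1)$ probes.
At the leaf we know its contents and $\rank(pW)$, which gives the answer.
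The state still has $O(w)$ bits, so the tabulation of Section~\ref{sec_ram} applies.

When there are several blocks of length $n'$, we must also find the last block that is preceded by fewer than $u$ ones.
This is a predecessor search among $O(n/n')$ keys in $[n]$.
Cut $[n]$ into intervals of length $n'$.
For each interval, store the answer for its left end, and a pointer to a structure from Lemma~\ref{lem_pred} for the keys inside it.
The search takes $O(1+\log_w n')=O(t)$ time, also on a RAM (see Appendix~\ref{app_pred}).
The extra space is $O(n/n')$ words, which is within both bounds.
\end{proof}

\section{Discussion and Open Questions}\label{sec_concl}

Yu's proof constructs a short random variable given which the prefix sums are independent.
Such a variable is present here as a by-product: given a complete header, the sums $T_1,\ldots,T_{m-1}$ are independent, since all that is unknown about them is the uninspected bits of the residues.
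We never have to estimate its distribution, because a header is obtained by reordering bits and so is exactly uniform.

Our encoding gives all subarrays of one length the same amount of space.
For that reason it does not address the other extension proposed in~\cite{Yu19}, which is to store a sparse array with $s$ ones in close to $\log\binom ns$ bits with the same tradeoff.
We also do not know whether the term $n^{1-c}$ can be removed on the word RAM.

\appendix
\section{Proof of Lemma~\ref{lem_pred}}\label{app_pred}

Keep the keys and their records in a sorted array.
Write the keys in base $B$ with $\lceil\log_B U\rceil$ digits, and build their compacted trie.
That is, the root holds all keys, and a node with at least two keys is split according to the first digit on which they differ.
There are fewer than $2K$ nodes, and the depth is at most $\lceil\log_B U\rceil$.
Each node stores the array positions of its smallest and largest keys.
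An internal node also stores the place value of its splitting digit, a $B$-bit mask of the digits that occur there, and the index of its first child; siblings are stored consecutively.
This is $O(w)$ bits per node.

A search for $u$ starts at the root.
It maintains that all keys to the left of the current node are smaller than $u$, and all keys to its right are larger.
If $u$ is at least the largest key of the node, that key is the answer.
If $u$ is below the smallest key, the answer is the preceding array entry, if there is one.
Otherwise, $u$ agrees with the keys of the node up to the splitting digit.
Its own digit there either selects a child, to which we descend, or falls between two children, and then the answer is the largest key of the left one.

Each step takes $O(1)$ probes.
On a RAM with $w=\Theta(\log n)$, a step needs only arithmetic and a count of the ones in part of a $B$-bit mask.
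One shared table of $2^{O(B)}=n^{o(1)}$ bits provides this count.
\qed

\end{document}
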